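\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=2cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{The Optimal Exponents for Regular Pairs and Cylinder Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the dependence on $\eps$ in two standard single-exponential substitutes for the Szemer\'edi regularity lemma.
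First, Peng, R\"odl, and Ruci\'nski [EJC '02] showed that a bipartite graph of density $p$ has a dense $\eps$-regular pair on a $p^{O(1/\eps^2)}$ fraction of its vertices, and that one cannot beat $p^{\Omega(1/\eps)}$.
We close this gap: the answer is $p^{\Theta(1/\eps^2)}$.
Second, the cylinder regularity lemma of Duke, Lefmann, and R\"odl [SICOMP '95] uses $2^{O(k^2/\eps^5)}$ parts for a $k$-partite graph.
We prove new upper and lower bounds showing that the right number is $2^{\widetilde{\Theta}(k^2/\eps^3)}$.

Both of our hard instances are obtained by applying a monotone function to a sum of small cut matrices.
The main step is to show that this sum keeps a constant fraction of its variance on every large rectangle, even after an exponential reweighting.
\end{abstract}

\section{Introduction}

A pair of vertex sets in a graph is \emph{regular} if the edges between them are spread so evenly that all large subsets see about the same density.
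Regular pairs can stand in for random bipartite graphs in many counting and embedding arguments, and the regularity lemma of Szemer\'edi \cite{Szemeredi78} supplies a vertex partition of any graph in which most pairs of parts are regular; see \cite{KS96} for a survey of its uses.

The price of this lemma is that the number of parts must be a tower function of the error parameter \cite{Gowers97, FL17}.
Much attention has therefore gone to substitutes that cost only one exponential.
One option is to keep the vertex partition and relax the notion of regularity.
This gives the weak regularity lemma of Frieze and Kannan \cite{FK99}, whose bound of $2^{O(1/\eps^2)}$ parts was shown to be optimal by Conlon and Fox \cite{CF12}.
The other option is to keep the notion of regularity and ask for less than a vertex partition: either \emph{one large regular pair} \cite{PRR02}, or a partition of the tuples of vertices into \emph{regular cylinders} \cite{DLR95}.
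For these two statements, the known upper and lower bounds have different powers of $1/\eps$ in the exponent.

In this paper we find the right power for both.
We prove:
\begin{itemize}
\item The largest dense $\eps$-regular pair that one can guarantee in a graph of density $1/2$ occupies a $2^{-\Theta(1/\eps^2)}$ fraction of the vertices.
\item Cylinder regularity can be achieved with $2^{\widetilde{O}(k^2/\eps^3)}$ parts, where $\widetilde{O}$ hides logarithmic factors in $k$ and $1/\eps$.
\item Cylinder regularity requires $2^{\Omega(k^2/\eps^3)}$ parts, even if half of the tuples may be left in irregular cylinders.
\end{itemize}
We next give the definitions and the formal statements.

\subsection{Large Regular Pairs}

For disjoint nonempty vertex sets $A, B$, let $e(A, B)$ be the number of edges between them and let $d(A, B) := e(A, B)/(|A||B|)$.
The usual definition of regularity uses $\eps$ in two roles.
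We give these roles separate names, since this shows where each power of $\eps$ comes from.

\begin{definition} [Regular Pairs]
The pair $(A, B)$ is \emph{$(\eps, \delta)$-regular} if, for all $A' \subseteq A$ and $B' \subseteq B$ with $|A'| \ge \delta |A|$ and $|B'| \ge \delta |B|$, we have
$$\left| d(A', B') - d(A, B) \right| \le \eps.$$
It is \emph{relatively $(\eps, \delta)$-regular} if this holds with $\eps \cdot d(A, B)$ on the right-hand side.
When $\delta = \eps$, we say \emph{(relatively) $\eps$-regular}.
\end{definition}

The relative notion is the stronger one, and it stays meaningful in sparse graphs.
For pairs of constant density, the two notions agree up to a constant factor in $\eps$.

Peng, R\"odl, and Ruci\'nski \cite{PRR02} proved that a bipartite graph with $n$ vertices per side and density $p \le 1/2$ has an $\eps$-regular pair, of density nearly $p$ or more, with $p^{O(1/\eps^2)} n$ vertices per side.
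They also studied a weaker property, which asks only that all large subsets have density at least a constant fraction of $p$.
For this property they obtained the tight bound $p^{\Theta(1/\eps)} n$.
This left the exponent for regular pairs somewhere between $1/\eps$ and $1/\eps^2$, and we know of no later progress on the gap.
(See \cite{Csaba21} for more recent work that decomposes graphs into large regular pairs.)
Our first result is that the larger exponent is correct, at every density.

\begin{theorem} [Largest Regular Pair] \label{thm:pair}
There is an absolute constant $c > 0$ such that the following hold for all $0 < \eps \le 10^{-5}$, $0 < \delta \le 1/4$, and $0 < p \le 1/2$.
\begin{enumerate}
\item Every bipartite graph with $n$ vertices per side and density at least $p$ has a relatively $(\eps, \delta)$-regular pair $(A, B)$ with $d(A, B) \ge (1 - \eps) p$ and
$$|A||B| \ge \tfrac{1}{4} \, p^{40/(\eps \delta)} \, n^2.$$
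\item For arbitrarily large $n$, there is a bipartite graph with $n$ vertices per side and density at least $p$ in which every relatively $(\eps, \delta)$-regular pair $(A, B)$ with $d(A, B) \ge p^2$ satisfies
$$|A||B| \le p^{c/(\eps \delta)} \, n^2.$$
\end{enumerate}
\end{theorem}

The contribution here is the second part.
The first part is the theorem of \cite{PRR02} with the two parameters separated; we include a short proof in Appendix \ref{app:pair} so that both directions can be checked under the same definitions.
Note that $p^2 \le p/2$, so the second part covers every pair that keeps half of the density $p$.

An $\eps$-regular pair of density at least $1/4$ is relatively $(4\eps, \eps)$-regular.
So for the usual additive definition we get:

\begin{corollary} \label{cor:pair}
For small $\eps > 0$, the largest $\alpha$ such that every bipartite graph with $n$ vertices per side and density at least $1/2$ has an $\eps$-regular pair of density at least $1/4$, with at least $\alpha n$ vertices per side, is $\alpha = 2^{-\Theta(1/\eps^2)}$.
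\end{corollary}

\subsection{Cylinder Regularity}

Let $G$ be a $k$-partite graph with nonempty parts $V_1, \dots, V_k$, where $k \ge 2$.

\begin{definition} [Regular Cylinders \cite{DLR95}]
A \emph{cylinder} is a product $U = U_1 \times \dots \times U_k$ of nonempty sets $U_i \subseteq V_i$.
Its \emph{volume} is $\vol(U) := \prod_i |U_i|/|V_i|$.
It is \emph{$(\eps, \delta)$-regular} if every pair $(U_i, U_j)$ with $i \ne j$ is $(\eps, \delta)$-regular.
\end{definition}

In the course of designing a fast algorithm for approximate subgraph counting, Duke, Lefmann, and R\"odl proved:

\begin{theorem} [Cylinder Regularity Lemma \cite{DLR95}] \label{thm:dlr}
The set $V_1 \times \dots \times V_k$ can be partitioned into $2^{O(k^2/\eps^5)}$ cylinders so that the ones that are not $\eps$-regular have total volume at most $\eps$.
\end{theorem}

This lemma has become a common way to avoid tower-type losses.
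For example, it underlies the bounds of Conlon and Fox for induced graph removal \cite{CF12}, and versions of it with the same exponent $1/\eps^5$ are used in Ramsey theory \cite{FLi20, FLW21}.
The best lower bound that we know of is $2^{\Omega(1/\eps)}$ parts, which follows from the construction in \cite{PRR02}.
We improve both sides.

\begin{theorem} [Optimal Exponent for Cylinder Regularity] \label{thm:cyl}
There are absolute constants $c, C > 0$ such that the following hold for all $k \ge 2$, $0 < \eps \le 10^{-5}$, $0 < \delta \le 1/4$, and $0 < \eta \le 1/2$.
\begin{enumerate}
\item For every $k$-partite graph, there is a partition of $V_1 \times \dots \times V_k$ into at most
$$\exp\left( C \cdot \frac{k^2}{\eps^2 \delta} \cdot \ln k \cdot \ln \frac{1}{\eta} \right)$$
cylinders, in which the ones that are not $(\eps, \delta)$-regular have total volume at most $\eta$.
\item There are arbitrarily large $k$-partite graphs such that, in every partition of $V_1 \times \dots \times V_k$ into at most
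$$\exp\left( c \cdot \frac{k^2}{\eps^2 \delta} \right)$$
cylinders, the ones that are not $(\eps, \delta)$-regular have total volume more than $1/2$.
\end{enumerate}
\end{theorem}

For fixed $k$ and $\eta$, the two bounds match up to a constant factor in the exponent.
The setting of Theorem \ref{thm:dlr} is $\delta = \eta = \eps$, and there they match up to a factor of $O(\log k \cdot \log(1/\eps))$ in the exponent; we do not determine whether these logarithms are needed.
Comparing with Corollary \ref{cor:pair}, we see that covering most of a bipartite graph by disjoint regular rectangles costs a full power of $1/\eps$ more than finding one of them.
Table \ref{tbl:results} summarizes the bounds.

\renewcommand{\arraystretch}{1.3}
\begin{table}[t]
\begin{center}
\begin{tabular}{lccc}
\toprule
Quantity & Prior Lower Bound & Prior Upper Bound & This Paper \\
\midrule
$\log(1/\alpha)$ in Corollary \ref{cor:pair} & $\Omega(1/\eps)$ \cite{PRR02} & $O(1/\eps^2)$ \cite{PRR02} & $\Theta(1/\eps^2)$ \\
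$\log(\text{number of cylinders})$ & $\Omega(1/\eps)$ \cite{PRR02} & $O(k^2/\eps^5)$ \cite{DLR95} & $\widetilde{\Theta}(k^2/\eps^3)$ \\
\bottomrule
\end{tabular}
\end{center}
\caption{\label{tbl:results} The cost of $\eps$-regularity when no vertex partition is required.}
\end{table}

\subsection{Hard Instances from Sums of Cut Matrices}

Here a \emph{cut matrix} is the indicator function of a rectangle $A \times B$.
Our constructions label each vertex with a string in $[q]^m$, where $q \approx 1/\delta$, and they join two vertices with a probability that is a monotone function of the number $S$ of positions where their strings agree.
The matrix $S$ is a sum of $mq$ cut matrices, each of which is just large enough to be tested in the definition of regularity.
So on a regular pair, the edge indicator has small covariance with $S$.
On the other hand, the edge probability is monotone in $S$, and so this covariance should be large unless $S$ is unusually concentrated.
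We show that such concentration happens only on rectangles of measure $e^{-\Omega(m)}$.

Two earlier ideas are close to this plan.
Conlon and Fox \cite{CF12} used a truncated sum of random cuts in their lower bound for weak regularity, where the adversary must choose a vertex partition.
Anti-concentration of inner products on arbitrary large rectangles is the heart of the communication lower bounds for Gap Hamming Distance by Chakrabarti and Regev \cite{CR12}, Vidick \cite{Vidick12}, and Sherstov \cite{Sherstov12}.
We need a version of this phenomenon that is uniform in the alphabet size, and for Theorem \ref{thm:pair} we need it to survive an exponential reweighting.
We prove both statements directly.

\section{The Agreement Matrix}

Fix integers $q \ge 2$ and $m \ge 1$, and let $\Omega := [q]^m$.
The \emph{agreement matrix} is
$$S(x, y) := \left| \{ i \in [m] \ \mid \ x_i = y_i \} \right|, \qquad x, y \in \Omega.$$
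For independent uniform $x, y$, this is a binomial random variable with mean $m/q$ and variance
$$\sigma^2 := \frac{m(q-1)}{q^2}.$$
Entropy $H(\cdot)$ is measured with natural logarithms.
The \emph{deficiency} of a distribution $\mu$ on $\Omega$ is $\Delta(\mu) := m \ln q - H(\mu)$.
We will often use that if $\mu(x) \le K q^{-m}$ for all $x$, then $\Delta(\mu) \le \ln K$.

\subsection{Variance on Large Rectangles}

Our first lemma says that a product distribution needs deficiency $\Omega(m)$ to remove a constant fraction of the variance of $S$.

\begin{lemma} \label{lem:var}
For any distributions $\mu, \nu$ on $\Omega$, we have
$$\var_{\mu \times \nu}(S) \ge \sigma^2 \left( 1 - 6 \sqrt{\frac{\Delta(\mu) + \Delta(\nu)}{m}} \right).$$
\end{lemma}
\begin{proof}
Let $L \subseteq \rr^q$ be the subspace of vectors whose entries sum to zero.
For $a \in [q]$, let $\phi(a) := \sqrt{q} \, (e_a - \one/q) \in L$, so that $\ip{\phi(a)}{\phi(b)}$ is $q - 1$ if $a = b$ and $-1$ otherwise.
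Let $\Phi(x) := (\phi(x_1), \dots, \phi(x_m))$.
This vector lies in the space $L^m$ of dimension $D := m(q-1)$, and we have
$$\|\Phi(x)\|^2 = D, \qquad \ip{\Phi(x)}{\Phi(y)} = q S(x, y) - m.$$
Let $x \sim \mu$ and $y \sim \nu$ be independent, and let $M, N$ be the covariance operators of $\Phi(x), \Phi(y)$ on $L^m$.
Then $\tr(M), \tr(N) \le D$.
Write each of $\Phi(x), \Phi(y)$ as its mean plus a centered part.
The four resulting terms of $\ip{\Phi(x)}{\Phi(y)}$ are uncorrelated, and the inner product of the two centered parts has variance $\tr(MN)$.
Hence
\begin{align}
q^2 \var_{\mu \times \nu}(S) \ge \tr(MN). \label{eq:vartrace}
\end{align}

\paragraph{A Determinant Bound.}
We claim that
\begin{align}
\det(I + M)^{1/D} \ge 2^{1 - \theta_{\mu}}, \qquad \text{where } \theta_{\mu} := \sqrt{2 \Delta(\mu)/m}. \label{eq:det}
\end{align}
View $I + M$ as an $m \times m$ block matrix.
Then $\det(I + M) = \prod_i \det(T_i)$, where $T_i$ is the Schur complement of the first $i-1$ blocks within the first $i$ blocks.
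By the variational formula for Schur complements and the law of total variance, every $v \in L$ satisfies
\begin{align*}
v^T T_i v &= \min_{w_1, \dots, w_{i-1} \in L} \left[ \|v\|^2 + \sum_{j < i} \|w_j\|^2 + \var\left( \ip{v}{\phi(x_i)} + \sum_{j < i} \ip{w_j}{\phi(x_j)} \right) \right]\\
&\ge \|v\|^2 + \ee \left[ \var\left( \ip{v}{\phi(x_i)} \ \middle| \ x_1, \dots, x_{i-1} \right) \right].
\end{align*}
Fix $x_1, \dots, x_{i-1}$.
Let $r$ be the conditional distribution of $x_i$, and let $\tau_i$ be its total variation distance from uniform.
The vector $r'$ with entries $r'_a := \min\{r_a, 1/q\}$ has sum $1 - \tau_i > 0$.
Define
$$K := q \left( \operatorname{diag}(r') - \frac{r' r'^T}{1 - \tau_i} \right), \qquad \text{so that} \qquad v^T K v = \min_{z \in \rr} \sum_{a \in [q]} r'_a \left( \sqrt{q} \, v_a - z \right)^2.$$
For $v \in L$ we have $\ip{v}{\phi(a)} = \sqrt{q} \, v_a$.
Since $r' \le r$, the conditional variance above is at least $v^T K v$.
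Since $r'_a \le 1/q$, we have $0 \preceq K \preceq I$.
Also $K \one = 0$, so the trace of $K$ on $L$ equals its trace on $\rr^q$, which is
$$q(1 - \tau_i) - \frac{q \sum_a (r'_a)^2}{1 - \tau_i} \ge q(1 - \tau_i) - 1 \ge (q-1)(1 - 2\tau_i).$$
Averaging over $x_1, \dots, x_{i-1}$ gives $T_i \succeq I + \ee K$.
Using $\ln(1 + z) \ge z \ln 2$ for $z \in [0, 1]$, we get
$$\ln \det(T_i) \ge (\ln 2) \tr(\ee K) \ge (\ln 2)(q-1)(1 - 2 \ee \tau_i).$$
By Pinsker's inequality and the chain rule for entropy, $\sum_i 2 \ee \tau_i^2 \le \Delta(\mu)$.
Thus $\frac{1}{m} \sum_i 2 \ee \tau_i \le \theta_{\mu}$ by Cauchy-Schwarz, and summing over $i$ proves (\ref{eq:det}).

\paragraph{From Determinants to Traces.}
The analogous bound holds for $N$.
The eigenvalues of $(I + M)(I + N)$ are positive, so
\begin{align*}
3D + \tr(MN) &\ge \tr\left( (I + M)(I + N) \right)\\
&\ge D \left( \det(I + M) \det(I + N) \right)^{1/D} \tag*{AM-GM}\\
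&\ge 4D \cdot 2^{-\theta_{\mu} - \theta_{\nu}} \tag*{using (\ref{eq:det})}\\
&\ge 4D \left( 1 - (\ln 2)(\theta_{\mu} + \theta_{\nu}) \right).
\end{align*}
We have $\theta_{\mu} + \theta_{\nu} \le 2 \sqrt{(\Delta(\mu) + \Delta(\nu))/m}$ and $8 \ln 2 < 6$.
Since $\sigma^2 = D/q^2$, the lemma now follows from (\ref{eq:vartrace}).
\end{proof}

\subsection{Exponential Reweighting}

For Theorem \ref{thm:pair} we will use edge probabilities $e^{-\beta S}$, and we need to know that $S$ is noticeably smaller on a random edge than on a random pair.
A single application of Lemma \ref{lem:var} does not give this, since the variance might come from a thin upper tail.
We get around the problem by writing each reweighted distribution as a mixture of product distributions, in the spirit of the Edwards-Sokal representation of spin systems \cite{ES88}, and applying the lemma to every component.

\begin{lemma} \label{lem:tilt}
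Let $\mu, \nu$ be distributions on $\Omega$ with $\mu(x) \nu(y) \le e^{m/300} q^{-2m}$ for all $x, y$.
For $t \ge 0$, let $\pi_t$ be the distribution on $\Omega \times \Omega$ proportional to $e^{-t S(x, y)} \mu(x) \nu(y)$.
Then for all $0 < \beta \le 1/1500$, we have
$$\ee_{\pi_0} S - \ee_{\pi_{\beta}} S \ge \frac{\beta \sigma^2}{2}.$$
\end{lemma}
\begin{proof}
The derivative of $\ee_{\pi_t} S$ with respect to $t$ is $-\var_{\pi_t}(S)$.
So it suffices to show that $\var_{\pi_t}(S) \ge \sigma^2/2$ for each $0 < t \le \beta$.

Let $\lambda := 4(e^t - 1) \le 5t \le 1/300$, and let $\rho := \lambda/(1 + \lambda)$.
We choose a random rectangle $P \times Q \subseteq \Omega \times \Omega$ as follows.
Independently for each $i \in [m]$, with probability $\rho$, pick a uniformly random subset $R_i \subseteq [q]$ and impose the constraints $x_i \in R_i$ on $P$ and $y_i \notin R_i$ on $Q$.
With the remaining probability, impose nothing on position $i$.
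A fixed pair $(x, y)$ survives position $i$ with probability $1 - \rho$ if $x_i = y_i$, and with probability $1 - \rho + \rho/4 = (1 - \rho) e^t$ otherwise.
Therefore
\begin{align}
\Pr\left[ (x, y) \in P \times Q \right] = (1 - \rho)^m e^{t(m - S(x, y))}. \label{eq:rect}
\end{align}
Let $z := \mu(P) \nu(Q)$, and when $z > 0$ let $\mu_P, \nu_Q$ be the distributions $\mu, \nu$ conditioned on $P, Q$.
By (\ref{eq:rect}), we have $\ee z \ge (1 - \rho)^m \ge e^{-\lambda m}$ and
$$\pi_t = \ee \left[ \frac{z}{\ee z} \cdot \left( \mu_P \times \nu_Q \right) \right].$$
The product $\mu_P \times \nu_Q$ gives each point probability at most $e^{m/300} q^{-2m}/z$, so
$$\Delta(\mu_P) + \Delta(\nu_Q) \le \frac{m}{300} + \ln \frac{1}{z}.$$
The function $z \ln(1/z)$ is concave.
So the average of this total deficiency, under the mixture weights, is at most
$$\frac{m}{300} + \frac{\ee[z \ln(1/z)]}{\ee z} \le \frac{m}{300} + \ln \frac{1}{\ee z} \le \frac{m}{300} + \lambda m \le \frac{m}{150}.$$
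The variance under a mixture is at least the average variance under its components.
By Lemma \ref{lem:var} and the concavity of the square root, we conclude that
\[
\var_{\pi_t}(S) \ge \sigma^2 \left( 1 - \frac{6}{\sqrt{150}} \right) \ge \frac{\sigma^2}{2}. \qedhere
\]
\end{proof}

\subsection{Regularity vs.\ Covariance}

Now suppose that each vertex of a bipartite graph has a label in $\Omega$.
We write $S(u, v)$ for the agreement of the labels of $u$ and $v$, and $G(u, v)$ for the edge indicator.
A subscript $A \times B$ on an expectation or covariance means that $(u, v)$ is uniform in $A \times B$.

\begin{lemma} \label{lem:test}
Let $\delta \le 1/4$ and $q \le 1/\delta$.
If $(A, B)$ is $(\gamma, \delta)$-regular and $|A|, |B| \ge 2/\delta$, then
$$\left| \cov_{A \times B}(G, S) \right| \le \gamma \left( \ee_{A \times B} S + \frac{15m}{q} \right).$$
\end{lemma}
\begin{proof}
First we show that all subsets $A' \subseteq A$, $B' \subseteq B$, including the small ones, satisfy
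\begin{align}
\big| e(A', B') - d(A, B) |A'||B'| \big| \le \gamma \left( |A'| + 3\delta |A| \right) \left( |B'| + 3\delta |B| \right). \label{eq:allsets}
\end{align}
If $|A'| < \delta |A|$, choose $E \subseteq A \setminus A'$ of size $\lceil \delta |A| \rceil \le \frac{3}{2} \delta |A|$, and write $\one_{A'} = \one_{A' \cup E} - \one_E$.
So in all cases, $\one_{A'}$ is a signed sum of indicators of sets that each have size at least $\delta |A|$, and whose sizes add to at most $|A'| + 3\delta |A|$.
Do the same for $B'$, expand, and apply regularity to each term to get (\ref{eq:allsets}).

For $i \in [m]$ and $a \in [q]$, let $A_{ia} \subseteq A$ and $B_{ia} \subseteq B$ hold the vertices whose label has the symbol $a$ in position $i$.
On $A \times B$, the matrix $S$ is the sum of the cut matrices of the rectangles $A_{ia} \times B_{ia}$.
So by (\ref{eq:allsets}),
\begin{align*}
\left| \cov_{A \times B}(G, S) \right| &\le \gamma \sum_{i, a} \left( \frac{|A_{ia}|}{|A|} + 3\delta \right) \left( \frac{|B_{ia}|}{|B|} + 3\delta \right)\\
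&= \gamma \left( \ee_{A \times B} S + 6 \delta m + 9 \delta^2 q m \right),
\end{align*}
and the lemma follows since $\delta \le 1/q$.
\end{proof}

We also need the standard conversion from edge probabilities to an unweighted graph.

\begin{lemma} \label{lem:round}
Fix $m$, $q$, and $\kappa > 0$.
Let $V_1, V_2$ be sets of $n$ labeled vertices, and let $W : V_1 \times V_2 \to [0, 1]$.
Then there is a bipartite graph $G$ between $V_1$ and $V_2$ such that all $A \subseteq V_1$, $B \subseteq V_2$ of size at least $\kappa n$ satisfy
$$d(A, B) = \ee_{A \times B} W + o(1) \quad \text{and} \quad \cov_{A \times B}(G, S) = \cov_{A \times B}(W, S) + o(1),$$
where the error terms go to $0$ as $n \to \infty$, uniformly in $A$ and $B$.
\end{lemma}
\begin{proof}
Include each edge $(u, v)$ independently with probability $W(u, v)$.
By Hoeffding's inequality, the sum of $G - W$ over a fixed rectangle exceeds $2n^{3/2}$ in absolute value with probability at most $2e^{-8n}$.
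There are at most $4^n$ rectangles, so there is an outcome in which this happens for none of them.
Both claims follow, since $S$ is a sum of $mq$ cut matrices and $|A||B| \ge \kappa^2 n^2$.
\end{proof}

\section{Graphs with No Large Regular Pair}

We can now prove the second part of Theorem \ref{thm:pair}.

\begin{proof} [Proof of Theorem \ref{thm:pair}, Part 2]
Set
$$q := \left\lfloor \frac{1}{\delta} \right\rfloor, \qquad \beta := 60 \eps, \qquad m := \left\lfloor \frac{q \ln(1/p)}{\beta} \right\rfloor.$$
Then $q \ge 4$, $\beta \le 1/1500$, and $m \ge 1$.
Let $n$ be a large multiple of $q^m$.
Take $n$ vertices on each side, and use every label in $\Omega$ equally often on each side.
Let $G$ be the graph given by Lemma \ref{lem:round} for
$$W := e^{-\beta S} \qquad \text{and} \qquad \kappa := e^{-m/300}.$$
By strict convexity, the average of $W$ is greater than $e^{-\beta m/q} \ge p$.
So $G$ has density at least $p$ when $n$ is large.

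Suppose for contradiction that $(A, B)$ is relatively $(\eps, \delta)$-regular, with $d(A, B) \ge p^2$ and $|A||B| \ge \kappa n^2$.
In particular $|A|, |B| \ge \kappa n$.
Let $\mu, \nu$ be the distributions of the labels of random vertices from $A, B$.
Since each label is used $n/q^m$ times, we have
$$\mu(x) \nu(y) \le \frac{n^2 q^{-2m}}{|A||B|} \le e^{m/300} q^{-2m}.$$
So Lemma \ref{lem:tilt} applies.
With $\pi_t$ as in that lemma, we will bound the quantity $g := \ee_{\pi_0} S - \ee_{\pi_{\beta}} S$ from both sides.

\paragraph{The Lower Bound.}
By Lemma \ref{lem:tilt} and $q \ge 4$, we have
\begin{align}
g \ge \frac{\beta \sigma^2}{2} \ge 30 \eps \cdot \frac{3m}{4q} = 22.5 \, \eps \cdot \frac{m}{q}. \label{eq:glow}
\end{align}

\paragraph{The Upper Bound.}
Let $Z := \ee_{A \times B} W$, so that $Z = d(A, B) + o(1) \ge p^2 - o(1)$.
From the definition of $\pi_{\beta}$, we have $\cov_{A \times B}(W, S) = -Zg$.
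Apply Lemma \ref{lem:test} with $\gamma = \eps \cdot d(A, B)$, pass from $G$ to $W$ by Lemma \ref{lem:round}, and divide by $Z$.
This gives
\begin{align}
g \le \eps \left( \ee_{\pi_0} S + \frac{15m}{q} \right) + o(1) = \eps \left( g + \ee_{\pi_{\beta}} S + \frac{15m}{q} \right) + o(1). \label{eq:gup}
\end{align}
Next, Jensen's inequality gives $\exp(\beta \, \ee_{\pi_{\beta}} S) \le \ee_{\pi_{\beta}} e^{\beta S} = 1/Z$.
Thus
$$\ee_{\pi_{\beta}} S \le \frac{2 \ln(1/p)}{\beta} + o(1) \le \frac{2(m+1)}{q} + o(1) \le \frac{4m}{q} + o(1).$$
Substituting into (\ref{eq:gup}), we get
$$(1 - \eps) g \le 19 \, \eps \cdot \frac{m}{q} + o(1),$$
which contradicts (\ref{eq:glow}) once $n$ is large enough.

\paragraph{The Final Size.}
We have shown that every relatively $(\eps, \delta)$-regular pair of density at least $p^2$ has $|A||B| < e^{-m/300} n^2$.
Since $q \ge 1/(2\delta)$, we have
$$m \ge \frac{q \ln(1/p)}{2\beta} \ge \frac{\ln(1/p)}{240 \, \eps \delta},$$
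and so the claim holds with $c = 1/72000$.
\end{proof}

\section{Cylinder Regularity}

In this section we prove the two parts of Theorem \ref{thm:cyl}, starting with the lower bound.

\subsection{Graphs that Need Many Cylinders}

A single pair can be placed in a very atypical region of the graph, and so in the previous section the edge probabilities had to respond to $S$ over a range as long as its mean.
A partition must also cover the typical pairs.
It is therefore enough to respond over a few standard deviations, and this lets us take $m$ larger by a factor of about $1/\eps$.

\begin{proof} [Proof of Theorem \ref{thm:cyl}, Part 2]
Set
$$q := \left\lfloor \frac{1}{\delta} \right\rfloor, \qquad m := \left\lfloor \frac{q}{(1000 \eps)^2} \right\rfloor, \qquad N := \exp\left( \binom{k}{2} \frac{m}{3600} \right).$$
Then $\ln N = \Omega(k^2/(\eps^2 \delta))$, and we have
\begin{align}
1 \le \sigma \le \frac{1}{1000 \eps} \qquad \text{and} \qquad \frac{m}{q} \le \frac{4\sigma^2}{3}. \label{eq:sigma}
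\end{align}
Let $X := S - m/q$, let $T$ be the point of $[-5\sigma, 5\sigma]$ nearest to $X$, and let
$$W := \frac{1}{2} + \frac{T}{10 \sigma} \in [0, 1].$$
Let each $V_i$ have $n$ vertices, where $n$ is a large multiple of $q^{m(k-1)}$.
Each vertex of $V_i$ gets $k-1$ labels from $\Omega$, one \emph{towards} each $j \ne i$, and every tuple in $\Omega^{k-1}$ is used equally often in $V_i$.
Between $V_i$ and $V_j$, we define $S$ using the labels that these two parts have towards each other, and we place the graph given by Lemma \ref{lem:round} for $W$ and $\kappa := 1/(100N)$.

Consider a partition into at most $N$ cylinders.
Call a cylinder \emph{good} if it is $(\eps, \delta)$-regular and has volume at least $\kappa$.
The cylinders of volume less than $\kappa$ have total volume at most $0.01$.
So it suffices to show that the good ones have total volume less than $0.49$.
Let $U = U_1 \times \dots \times U_k$ be a random part, chosen with probability equal to its volume.
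Note that a uniform tuple from $U$ is then uniform in $V_1 \times \dots \times V_k$.

\paragraph{Choosing a Pair of Parts.}
Let $\mu_{ij}$ be the distribution of the label towards $j$ of a uniform vertex of $U_i$.
The full tuple of labels of this vertex has entropy at least $(k-1) m \ln q - \ln(n/|U_i|)$.
By subadditivity of entropy, $\sum_{j \ne i} \Delta(\mu_{ij}) \le \ln(n/|U_i|)$.
Summing over $i$ and taking expectations, we get
$$\sum_{i < j} \ee \left[ \Delta(\mu_{ij}) + \Delta(\mu_{ji}) \right] \le \ee \ln \frac{1}{\vol(U)} \le \ln N.$$
So we may fix $i < j$ with $\ee[\Delta(\mu_{ij}) + \Delta(\mu_{ji})] \le m/3600$.
From now on $S, X, T$ refer to this pair, and $R := U_i \times U_j$.
By Lemma \ref{lem:var} and the concavity of the square root,
\begin{align}
\ee \left[ \one_{U \text{ good}} \cdot \var_R(S) \right] \ge \sigma^2 \left( \Pr[U \text{ good}] - 0.1 \right). \label{eq:goodvar}
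\end{align}
To bound the left-hand side from above, we split
$$\var_R(S) = \cov_R(T, S) + \cov_R(X - T, S).$$

\paragraph{The First Covariance.}
If $U$ is good, then $|U_i|, |U_j| \ge \kappa n$, and Lemmas \ref{lem:test} and \ref{lem:round} give
$$\cov_R(T, S) = 10 \sigma \cov_R(W, S) \le 10 \sigma \eps \left( \ee_R S + \frac{15m}{q} \right) + o(1).$$
The quantity $\ee_R S$ is nonnegative, and its average over all $U$ is $m/q$.
So by (\ref{eq:sigma}),
$$\ee \left[ \one_{U \text{ good}} \cdot \cov_R(T, S) \right] \le 160 \sigma \eps \cdot \frac{m}{q} + o(1) \le 0.22 \sigma^2 + o(1).$$

\paragraph{The Second Covariance.}
We have $|X - T| = \max\{0, |X| - 5\sigma\} \le X^2/(20\sigma)$.
For a uniform pair in $V_i \times V_j$, the variable $X$ is a centered binomial, so $\ee X^4 \le 3\sigma^4 + \sigma^2 \le 4\sigma^4$.
It follows that $\ee (X - T)^2 \le \sigma^2/100$.
Applying Cauchy-Schwarz first within $R$ and then over the choice of $U$, we get
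$$\ee \left| \cov_R(X - T, S) \right| \le \sqrt{\ee (X - T)^2} \cdot \sqrt{\ee X^2} \le 0.1 \sigma^2.$$

Combining these two bounds with (\ref{eq:goodvar}) gives $\Pr[U \text{ good}] \le 0.42 + o(1)$, which is less than $0.49$ for large $n$.
\end{proof}

\subsection{An Efficient Refinement Step}

For the upper bound we use an energy increment argument, as in \cite{DLR95}, with two changes.
We handle many witnesses of irregularity at once, and we measure the cost of a step by its entropy rather than by its number of parts.

If $\Pi$ is a partition of a cylinder $U$ into cylinders, we write $H(\Pi)$ for the entropy of the part $U' \in \Pi$ that contains a uniform random tuple of $U$.
The \emph{gain} of $\Pi$ is
$$g(\Pi) := \sum_{i < j} \left( \ee \left[ d(U'_i, U'_j)^2 \right] - d(U_i, U_j)^2 \right).$$
The density $d(U'_i, U'_j)$ is the conditional expectation, given $U'$, of the indicator of an edge between the $i^{th}$ and $j^{th}$ entries of the tuple.
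Hence
\begin{align}
g(\Pi) = \sum_{i < j} \ee \left[ \left( d(U'_i, U'_j) - d(U_i, U_j) \right)^2 \right] \ge 0. \label{eq:gain}
\end{align}

\begin{lemma} [Refinement Step] \label{lem:step}
Let $U$ be a cylinder that is not $(\eps, \delta)$-regular.
Then $U$ has a partition $\Pi$ into at most $(2/\delta)^k$ cylinders, each of volume at most $(1 - \eps \delta^2/4) \vol(U)$, such that one of the following holds:
\begin{enumerate}
\item[(i)] $H(\Pi) \le \ln(k+1)$, and some part is $(\eps, \delta)$-regular and has volume at least $\vol(U)/2$.
\item[(ii)] $H(\Pi) \le O\left( \frac{\ln k}{\eps^2 \delta} \right) \cdot g(\Pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{witness} for the indices $i < j$ is a pair of sets $A \subseteq U_i$, $B \subseteq U_j$ whose relative sizes $a := |A|/|U_i|$ and $b := |B|/|U_j|$ are both at least $\delta/2$, and for which
$$\left| d(A, B) - d(U_i, U_j) \right| > \eps/2.$$
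Greedily choose vertex-disjoint witnesses $(A_s, B_s)$, for any pairs of indices, until either $\alpha := \sum_s (a_s + b_s)$ is at least $1/2$ or no further witness is available.
Let $t$ be the number chosen.
Since $U$ is not regular, we have $t \ge 1$.
Each witness adds between $\delta$ and $2$ to $\alpha$, so $t \le 1/(2\delta) + 1 \le 1/\delta$ and $\alpha \le 5/2$.

In both cases below, the part containing a tuple $(v_1, \dots, v_k)$ depends only on which witness, if any, contains each $v_i$.
So there are at most $(t+1)^k \le (2/\delta)^k$ parts.

\paragraph{The Case $\alpha < 1/2$.}
Let $C_i \subseteq U_i$ hold the vertices that lie in no chosen witness.
Then $|C_i| \ge |U_i|/2$, and the cylinder $C := C_1 \times \dots \times C_k$ has volume between $(1 - \alpha) \vol(U)$ and $(1 - \delta/2) \vol(U)$.
No witness remains inside $C$.
So all subsets of $C_i, C_j$ of sizes at least $\delta |C_i|, \delta |C_j|$, including $C_i, C_j$ themselves, have density within $\eps/2$ of $d(U_i, U_j)$.
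Hence $C$ is $(\eps, \delta)$-regular.
Split $U \setminus C$ into at most $k$ cylinders, according to the first index $i$ with $v_i \notin C_i$.
Each has volume at most $\vol(U)/2$, and (i) holds.

\paragraph{The Case $\alpha \ge 1/2$.}
Let $w := \sum_s a_s b_s$.
Since $a_s b_s \ge (\delta/4)(a_s + b_s)$, we have $w \ge \delta/8$.
If the $s^{th}$ witness has indices $i < j$, let $E_s$ be the event that $v_i \in A_s$ and $v_j \in B_s$, for a uniform tuple of $U$.
We will build a partition of low entropy that determines all of these events.
The method is the familiar way to test equality with constant expected information, by comparing random hashes until they first differ (see, e.g., \cite{Braverman15}).

Give the witnesses distinct names in $\{0, 1\}^{\ell}$, where $\ell := \lceil \log_2 t \rceil \le 1/\delta$.
We ask the following questions about the tuple.
\begin{itemize}
\item For each $i < j$, ask whether $v_i$ lies in a chosen witness for the indices $i < j$, and ask the same of $v_j$.
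\item For each $i < j$ where both answers are yes, compare the names of the two witnesses containing $v_i$ and $v_j$. In each round, ask for the next bit of both names. Stop when these bits differ or the names are exhausted.
\end{itemize}
Let $\Pi$ group the tuples by their answers.
Each question concerns one entry of the tuple, so the parts are cylinders, and each event $E_s$ is a union of parts.
The event $E_1$ has probability at least $\delta^2/4$.
It also has probability at most $1 - \eps/2$, because conditioning on it changes the mean of a $\{0, 1\}$-valued variable by more than $\eps/2$.
Every part lies inside $E_1$ or its complement, which gives the claimed bound on volumes.

For fixed indices $i < j$, the events $E_s$ are disjoint.
So by (\ref{eq:gain}) and Jensen's inequality within each $E_s$,
\begin{align}
g(\Pi) \ge \frac{\eps^2 w}{4}. \label{eq:stepgain}
\end{align}

It remains to bound the entropy.
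There are at most $k^2$ questions of the first kind, and their probabilities of a yes answer add to $\alpha$.
A bit with mean $z$ has entropy at most $z \ln(e/z)$, so by concavity these answers have total entropy at most $\alpha \ln(e k^2/\alpha) = O(\ln k)$.
Now suppose that the distinct names are assigned uniformly at random.
Two different witnesses then agree on their first $r$ bits with probability at most $2^{-r}$, so comparing them takes at most $2$ rounds in expectation.
Comparing a witness with itself takes $\ell$ rounds.
The expected number of comparisons is at most $\alpha$, and the expected number of comparisons of a witness with itself is $w$.
So we can fix names for which the expected total number of rounds is at most $2\alpha + \ell w$.
Given the answers of the first kind, the remaining answers form a prefix-free code with two bits per round.
Therefore
\begin{align*}
H(\Pi) &\le O(\ln k) + (2 \ln 2)(2\alpha + \ell w)\\
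&\le O(\ln k) \cdot \frac{w}{\delta} \tag*{$w \ge \delta/8$ and $\ell \le 1/\delta$}\\
&\le O\left( \frac{\ln k}{\eps^2 \delta} \right) \cdot g(\Pi), \tag*{using (\ref{eq:stepgain})}
\end{align*}
and (ii) holds.
\end{proof}

\subsection{Counting the Cylinders}

\begin{proof} [Proof of Theorem \ref{thm:cyl}, Part 1]
Starting from $V_1 \times \dots \times V_k$, repeatedly replace any irregular cylinder $U$ by the parts of the partition $\Pi_U$ from Lemma \ref{lem:step}.
The graph is finite and every step makes the cylinders strictly smaller, so the process ends with a partition $\Pi^*$ in which every cylinder is $(\eps, \delta)$-regular.
This partition may have very many parts, but we will show that it has low entropy.

\paragraph{The Total Entropy.}
By the chain rule,
$$H(\Pi^*) = \sum_{U} \vol(U) H(\Pi_U),$$
where the sum is over all cylinders that get split.
A split of type (i) creates a part of $\Pi^*$ of volume at least $\vol(U)/2$, and different splits create different parts.
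So the cylinders with splits of type (i) have volumes adding to at most $2$, and they contribute at most $2 \ln(k+1)$.
The sum $\sum_U \vol(U) g(\Pi_U)$ has nonnegative terms, and it telescopes to $g(\Pi^*) \le \binom{k}{2}$.
This controls the splits of type (ii), and so we have $H(\Pi^*) \le h$, where
$$h := C_0 \cdot \frac{k^2 \ln k}{\eps^2 \delta}$$
for a large enough absolute constant $C_0$.

\paragraph{Covering Half of the Volume.}
By Markov's inequality, the parts of $\Pi^*$ with volume less than $e^{-2h}$ have total volume at most $1/2$.
Run the same process again, but do not split any cylinder of volume less than $e^{-2h}$.
Every part of $\Pi^*$ of volume at least $e^{-2h}$ still appears, so regular cylinders cover at least half of the volume.
Volumes shrink by a factor of $1 - \eps \delta^2/4$ at each level of the recursion, so splits occur only at depth at most $8h/(\eps \delta^2)$.
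At each depth, at most $e^{2h}$ cylinders are split.
So the number of parts is at most
$$\left( \frac{2}{\delta} \right)^k \left( 1 + \frac{8h}{\eps \delta^2} \right) e^{2h} = e^{O(h)}.$$

\paragraph{Covering the Rest.}
Apply this procedure inside each remaining irregular cylinder, viewed as a $k$-partite graph in its own right, for $\lceil \log_2(1/\eta) \rceil$ phases in total.
Each phase at least halves the irregular volume and multiplies the number of parts by $e^{O(h)}$.
We end with irregular volume at most $\eta$ and with $e^{O(h \ln(1/\eta))}$ parts, as claimed.
\end{proof}

\appendix

\section{Finding a Large Regular Pair \label{app:pair}}

Here we prove the first part of Theorem \ref{thm:pair}, which for $\delta = \eps$ is due to Peng, R\"odl, and Ruci\'nski \cite{PRR02}.
The starting point is to maximize density times a small power of size, a device that goes back to Koml\'os (see \cite{KS96}).

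\begin{proof} [Proof of Theorem \ref{thm:pair}, Part 1]
Let $\gamma := \eps \delta/40$.
Choose nonempty sets $A, B$ on the two sides maximizing $d(A, B) (|A||B|)^{\gamma}$, and let $D := d(A, B)$.
Comparing with the whole graph shows that
$$D \ge p \qquad \text{and} \qquad |A||B| \ge p^{1/\gamma} n^2.$$
If $A' \subseteq A$ and $B' \subseteq B$ are nonempty and $z := |A'||B'|/(|A||B|)$, then maximality gives
\begin{align}
d(A', B') \le D z^{-\gamma}. \label{eq:upperreg}
\end{align}
Since $z^{1 - \gamma} \le z + \gamma$, all $A' \subseteq A$ and $B' \subseteq B$ therefore satisfy
\begin{align}
e(A', B') - D |A'||B'| \le \gamma D |A||B|. \label{eq:excess}
\end{align}

\paragraph{There Are Few Holes.}
Call $(A', B')$ a \emph{hole} if $|A'| \ge \delta |A|/2$, $|B'| \ge \delta |B|/2$, and $d(A', B') < (1 - \eps/2) D$.
Let $(A_1, B_1), \dots, (A_t, B_t)$ be a maximal family of vertex-disjoint holes in $(A, B)$, and let $A_0 \subseteq A$ and $B_0 \subseteq B$ hold the uncovered vertices.
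Build random sets $A', B'$ by flipping a fair coin for each hole, adding $A_s$ to $A'$ on heads and $B_s$ to $B'$ on tails.
Use two more coins to decide whether to add $A_0$ to $A'$ and whether to add $B_0$ to $B'$.
A pair inside one of the chosen holes never lands in $A' \times B'$, and every other pair of $A \times B$ lands there with probability $1/4$.
Since $e(A, B) = D |A||B|$, we get
$$\ee \left[ e(A', B') - D |A'||B'| \right] = \frac{1}{4} \sum_{s=1}^t \left( D |A_s||B_s| - e(A_s, B_s) \right) \ge \frac{\eps D}{8} \sum_{s=1}^t |A_s||B_s|.$$
By (\ref{eq:excess}), this forces $\sum_{s=1}^t |A_s||B_s| \le (\delta/5) |A||B|$.
Each $|B_s|$ is at least $\delta |B|/2$, so $\sum_{s=1}^t |A_s| \le (2/5) |A|$.
Thus $|A_0| \ge |A|/2$, and symmetrically $|B_0| \ge |B|/2$.

\paragraph{The Remainder Is Regular.}
Let $A' \subseteq A_0$ and $B' \subseteq B_0$ have sizes at least $\delta |A_0|$ and $\delta |B_0|$.
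By maximality of the family, $(A', B')$ is not a hole.
Also $z \ge \delta^2/4$ in (\ref{eq:upperreg}), and $(\delta^2/4)^{-\gamma} \le e^{\eps/20} \le 1 + \eps/10$ because $\delta \ln(2/\delta) \le 1$.
So
$$\left( 1 - \frac{\eps}{2} \right) D \le d(A', B') \le \left( 1 + \frac{\eps}{10} \right) D.$$
These bounds apply to $(A_0, B_0)$ itself as well, and hence
$$\left| d(A', B') - d(A_0, B_0) \right| \le 0.6 \, \eps D \le \eps \cdot d(A_0, B_0).$$
So $(A_0, B_0)$ is relatively $(\eps, \delta)$-regular, it has density at least $(1 - \eps) p$, and $|A_0||B_0| \ge p^{1/\gamma} n^2/4$.
\end{proof}

\end{document}
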